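\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Secondary Hochschild Cohomology and Higher Obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the secondary Hochschild complex of a $B$-algebra $A$, with its cup product and bracket, is quasi-isomorphic to the Shukla complex of $A$ over $B$. We then study how many obstructions are needed to deform a polynomial algebra over $k[T]$. Every one of them is needed in three variables. In four variables no finite number suffices, even for one fixed isolated singularity.
\end{abstract}

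\maketitle

\section*{Introduction}

The deformations of an algebra $A$ are governed by its Hochschild cohomology \cite{g}. When $A$ is a $B$-algebra through $\varepsilon:B\to A$, one may deform $\varepsilon$ together with the product. For this purpose Staic \cite{s} introduced the secondary cohomology $H^n((A,B,\varepsilon);M)$. His main theorem attaches a class in $H^2((A,B,\varepsilon);A)$ to a deformation modulo $t^2$. For each $d\geq 1$ it also gives a $d$-th obstruction in $H^3((A,B,\varepsilon);A)$, which decides whether a deformation modulo $t^{d+1}$ extends modulo $t^{d+2}$. In this paper we identify these groups, and we determine in a basic case how many of the obstructions are needed.

Staic and Stancu \cite{ss} constructed a cup product and a bracket on the secondary complex, and showed that $H^2$ classifies square-zero extensions. Laubacher, Staic and Stancu \cite{lss} described the complex by a bar construction over a simplicial algebra. For commutative $A$ it is the higher order Hochschild complex of the pair $S^1\subset D^2$ \cite{cs}.

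We show that in all degrees the secondary cohomology is the Shukla cohomology \cite{sh} of $A$ over $B$ (Theorem \ref{shukla}). There is no hypothesis on flatness or on the characteristic, and the comparison respects the operations at the level of cochains. The proof starts from the bar construction of \cite{lss}. A different complex of tensors computing Shukla cohomology was found by Baues and Pirashvili \cite{bp}. We also extend Staic's theorem to Artin bases over which $B$ itself is deformed (Theorem \ref{artin}).

Next we take $A=k[x_1,\dots,x_n]$ in characteristic zero. If $B=k$, Kontsevich's theorem \cite{k} says that a first-order deformation whose first obstruction vanishes comes from a formal deformation. Hinich and Lemberg \cite{hl} proved the same for $B=k[T]$, provided that $n=3$ and $f=\varepsilon(T)$ has isolated singularities. Their theorem leaves open the case of more variables and that of an arbitrary $f$.

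We prove that both restrictions are necessary (Theorem \ref{poly}). For isolated singularities, the first obstruction always suffices if and only if $n\leq 3$. For arbitrary $f$ it always suffices if and only if $n\leq 2$. More precisely, for every $n\geq 3$ and $d\geq 2$ we find a class that is stopped exactly by the $d$-th obstruction.

The last section treats the single isolated singularity $f=xy+z^2+zw^2$. We show that it has first-order deformations which are obstructed, but only at arbitrarily high order (Theorem \ref{unbounded}). Thus Staic's infinite sequence of obstructions cannot be truncated even for this one triple.

\section{Preliminaries}

We collect from \cite{s}, \cite{ss} and \cite{bp} what we need about the secondary and Shukla complexes. After that we state two results used in Sections \ref{sec3} and \ref{sec4}.

Throughout, $k$ is a field and unadorned tensor products are over $k$. A triple $(A,B,\varepsilon)$ consists of a unital $k$-algebra $A$, a commutative $k$-algebra $B$, and a morphism $\varepsilon$ from $B$ to the center of $A$. Bimodules are assumed to satisfy $\varepsilon(b)m=m\varepsilon(b)$. We also allow a chain $B$-algebra $P=\bigoplus_{i\geq0}P_i$ in place of $A$. Formulas are then read with the Koszul sign rule.

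Put $\mathcal T_n(P)=P^{\otimes n}\otimes B^{\otimes \frac{n(n-1)}2}$, and write its elements as tensor matrices
$$X=\bigotimes\begin{pmatrix}
a_1&b_{1,2}&\cdots&b_{1,n}\\
&a_2&\cdots&b_{2,n}\\
&&\ddots&\vdots\\
&&&a_n\end{pmatrix}.$$
An order-preserving map $\varphi$ of index sets acts on these matrices. The new $(j,j')$ entry is the product of the entries $(i,i')$ with $\varphi(i)=j$ and $\varphi(i')=j'$. The $a_i$ are multiplied in their order, $B$ acts on the diagonal through $\varepsilon$, and an empty product is $1$. Let $d_i$ be the action of the surjection that identifies $i$ and $i+1$.

The secondary complex is $C^n((P,B,\varepsilon);M)=Hom_k(\mathcal T_n(P),M)$, with
\begin{align*}
(\delta f)(X)={}&\varepsilon(b_{1,2}\cdots b_{1,n+1})a_1f(X')+\sum_{i=1}^n(-1)^if(d_iX)\\
&+(-1)^{n+1}f(X'')a_{n+1}\varepsilon(b_{1,n+1}\cdots b_{n,n+1}).
\end{align*}
Here $X'$ is $X$ without its first row and column, and $X''$ is $X$ without its last row and column. For chain algebras we take the product total complex.

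The spaces $\mathcal O_P(n)=Hom_k(\mathcal T_n(P),P)$ form a nonsymmetric operad \cite{ss}. To compute $f\circ_ig$, apply $g$ to the diagonal block that starts in position $i$, multiply together the remaining parts of the rows of this block, do the same for its columns, and apply $f$. The element $\mu(a\otimes a'\otimes b)=\varepsilon(b)aa'$ is a multiplication in this operad, and $\delta=\pm[\mu,-]$.

The total complex of an operad with multiplication is functorially a homotopy $G$-algebra \cite{gv}. In particular it is a differential graded (dg) algebra and, after a shift, a dg Lie algebra. A map of cosimplicial complexes which is a quasi-isomorphism for each $n$ induces one on product total complexes, because the filtration by $n$ is complete.

A resolution of $A$ is a quasi-isomorphism of chain $B$-algebras $\pi:P\to A$ such that every $P_i$ is projective over $B$. Resolutions exist and are surjective. Let $C_B(P,M)$ be the total Hochschild complex with terms $Hom_B(P^{\otimes_Bn},M)$. Its cohomology is the Shukla cohomology $Sh^*(A/B,M)$ \cite{bp}. The Shukla complex of $A$, with its operations, is $C_B(P,P)$.

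Now let $k$ have characteristic zero and let $A$ be a polynomial algebra. The formality theorem \cite{k}, \cite{t} gives an $L_\infty$-quasi-isomorphism from the Lie algebra of polyvector fields to the Hochschild dg Lie algebra of $A$. Its linear term is the identity on functions. After tensoring with a finite-dimensional nilpotent graded commutative algebra, it induces a bijection on gauge classes of Maurer--Cartan elements \cite[Theorem 1.1]{dr}.

Finally, we recall the formal invariant of a resonant saddle \cite{mr}. Let $\xi$ be a formal vector field in two variables over an algebraically closed field of characteristic zero. Suppose that $\xi$ vanishes at the origin and that its linear part is invertible and traceless. In suitable coordinates the orbits of $\xi$ are defined by
$$ds+\varphi(s)X\,dY=0,\qquad s=XY,\qquad \varphi(s)=\varphi_1s+\varphi_2s^2+\cdots.$$
We call $\xi$ \emph{generic} if $\varphi_1\neq0$. In that case the equation can be written as
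\begin{equation}\label{saddle}
\frac{ds}{s\varphi(s)}+\frac{dY}{Y}=0,\qquad\text{and we put}\quad \kappa=\operatorname{Res}_{s=0}\frac{ds}{s\varphi(s)}=-\frac{\varphi_2}{\varphi_1^2}.
\end{equation}
Changes of coordinates and multiplication of $\xi$ by units preserve $\kappa$, except that exchanging the two axes replaces $\kappa$ by $-1-\kappa$. So $\rho(\xi)=\kappa(\kappa+1)$ is an invariant. Once eigenvectors are chosen, the Poincar\'e--Dulac algorithm computes $\varphi_1$ and $\varphi_2$ from the $5$-jet of $\xi$, dividing only by multiples of the eigenvalue. Hence $\rho$ is a regular function, defined over $\mathbb Q$, on the Zariski open set of generic traceless $5$-jets.

\section{The Secondary Complex and Shukla Cohomology}

\subsection{The Comparison}
Let $P$ be a chain $B$-algebra and put $P^e=P\otimes_BP^{op}$. We use the simplicial objects $\mathcal B$ and $\mathcal A$ of \cite{lss}.

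Let $\mathcal B_n=\mathcal T_{n+2}(P)$, with indices $0,\dots,n+1$. Its faces are $d_0,\dots,d_n$, and its $i$-th degeneracy inserts a row and a column of $1$'s after the index $i$. The entries of the first row and the last column form a simplicial chain algebra
$$\mathcal A_n=P\otimes B^{\otimes(2n+1)}\otimes P^{op}.$$
It acts on $\mathcal B_n$, and $\mathcal B_n\cong\mathcal A_n\otimes\mathcal T_n(P)$. Multiplication maps $\mathcal A$ onto the constant simplicial algebra $P^e$. We set
$$Q_n=P^e\otimes_{\mathcal A_n}\mathcal B_n\cong P^e\otimes\mathcal T_n(P).$$
Comparing faces with the formula for $\delta$ gives
\begin{equation}\label{homQ}
Hom_{P^e}(Q,M)=C((P,B,\varepsilon);M).
\end{equation}

\begin{lemma}\label{resol}
Suppose that $P\otimes^L_BP\to P\otimes_BP$ is a quasi-isomorphism. Then multiplication gives a quasi-isomorphism from the total complex of $Q$ to $P$.
\end{lemma}

\begin{proof}
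Inserting a row and a column of $1$'s before the index $0$ is an extra degeneracy for $\mathcal B\to P$. So this map is a quasi-isomorphism, and it remains to treat $\mathcal B\to Q$.

List the $B$-entries of $\mathcal A_n$ in the order
$$b_{0,1},\dots,b_{0,n},\quad b_{0,n+1},\quad b_{1,n+1},\dots,b_{n,n+1}.$$
This exhibits $\mathcal A$ as the diagonal of $Bar_\bullet(P,B,B)\otimes_BBar_\bullet(B,B,P)$. By the Eilenberg--Zilber theorem, $\mathcal A$ computes $P\otimes^L_BP$. Hence $\mathcal K=\ker(\mathcal A\to P^e)$ is acyclic.

Since $\mathcal B_n\cong\mathcal A_n\otimes\mathcal T_n(P)$, the kernel of $\mathcal B\to Q$ is $\mathcal K\otimes_{\mathcal A}\mathcal B$. Consider the bisimplicial complex $\mathcal K_n\otimes\mathcal A_n^{\otimes q}\otimes\mathcal B_n$, with the bar structure in the $q$-direction. For fixed $n$ it is homotopy equivalent to $\mathcal K_n\otimes_{\mathcal A_n}\mathcal B_n$. For fixed $q$ it is acyclic, by the Eilenberg--Zilber theorem and the K\"unneth formula over $k$. All degrees are nonnegative, so $\mathcal K\otimes_{\mathcal A}\mathcal B$ is acyclic.
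\end{proof}

\begin{theorem}\label{shukla}
Let $(A,B,\varepsilon)$ be any triple and let $\pi:P\to A$ be a resolution.

i) For all $n\geq0$ there are isomorphisms, natural in the bimodule $M$,
$$H^n((A,B,\varepsilon);M)\cong Sh^n(A/B,M).$$

ii) The complexes $C((A,B,\varepsilon);A)$ and $C_B(P,P)$ are joined by a zigzag of quasi-isomorphisms of homotopy $G$-algebras. In particular they are quasi-isomorphic as dg algebras and as shifted dg Lie algebras.
\end{theorem}

\begin{proof}
Multiplying out the entries $b_{i,j}$ gives a map from $Q$ to the bar resolution $P^{\otimes_B(\bullet+2)}$. By Lemma \ref{resol} it is a quasi-isomorphism on total complexes. Both total complexes are filtered by simplicial degree. The quotients have the form $P^e\otimes_BN$, where $N$ is a bounded below complex of projective $B$-modules. So both are cofibrant dg $P^e$-modules, and the map is a homotopy equivalence. By (\ref{homQ}), the induced map
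\begin{equation}\label{iota}
C_B(P,M)\longrightarrow C((P,B,\varepsilon);M)
\end{equation}
is a quasi-isomorphism for every dg $P^e$-module $M$.

Since $k$ is a field, every $\mathcal T_n(\pi)$ is a homotopy equivalence. Therefore the map $C((A,B,\varepsilon);M)\to C((P,B,\varepsilon);M)$ is a quasi-isomorphism as well. This proves i).

For $M=P$, the map (\ref{iota}) sends $f$ to the cochain
$$X\mapsto\Big(\prod_{i<j} b_{i,j}\Big)f(a_1\otimes\cdots\otimes a_n).$$
By $B$-multilinearity, this is a morphism of operads with multiplication. Now put
$$\mathcal O_\pi(n)=\{(f,g)\in\mathcal O_P(n)\times\mathcal O_A(n)\mid \pi f=g\,\mathcal T_n(\pi)\}.$$
These spaces form a suboperad of $\mathcal O_P\times\mathcal O_A$ that contains the multiplication and its unit. Moreover $\mathcal O_\pi(n)$ is the pullback of
$$\mathcal O_P(n)\longrightarrow Hom_k(\mathcal T_n(P),A)\longleftarrow\mathcal O_A(n).$$
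Both arrows are quasi-isomorphisms and the first is surjective. Hence both projections from $\mathcal O_\pi(n)$ are quasi-isomorphisms. The required zigzag is
$$C_B(P,P)\longrightarrow C((P,B,\varepsilon);P)\longleftarrow Tot(\mathcal O_\pi)\longrightarrow C((A,B,\varepsilon);A).\qedhere$$
\end{proof}

\begin{example}
If $A$ is projective over $B$ we may take $P=A$. Then the $B$-multilinear Hochschild cochains form a quasi-isomorphic subcomplex of the secondary complex. More generally, suppose that $Tor_i^B(A,A)=0$ for $i>0$. Then Lemma \ref{resol} and (\ref{homQ}) give $H^n((A,B,\varepsilon);M)\cong Ext^n_{A\otimes_BA^{op}}(A,M)$.
\end{example}

\begin{remark}
It follows that the secondary cohomology does not depend on the field $k\subset B$. Also, the group $H^3((A,B,\varepsilon);M)$ classifies crossed extensions of the $B$-algebra $A$ by $M$, because $Sh^3$ does \cite{bp}.
\end{remark}

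\subsection{Deformations over Artin Rings}
Let $R'$ be a commutative Artin local ring with maximal ideal $\mathfrak m$ and residue field $k$. It need not be a $k$-algebra. Let $J\subset\mathfrak m$ be an ideal with $\mathfrak mJ=0$, and put $R=R'/J$. Let $B'$ be a flat commutative $R'$-algebra with $B'/\mathfrak mB'=B$. Gerstenhaber's argument carries over to this setting.

\begin{theorem}\label{artin}
Let $A_R$ be an $R$-flat $B'/JB'$-algebra whose reduction is the $B$-algebra $A$. There is a class in $H^3((A,B,\varepsilon);A)\otimes J$ that vanishes if and only if $A_R$ lifts to an $R'$-flat $B'$-algebra. When it vanishes, the isomorphism classes of lifts form a torsor under $H^2((A,B,\varepsilon);A)\otimes J$.
\end{theorem}

\begin{proof}
Flat modules over $R$ and $R'$ are free. So every lift can be realized on a fixed free $R'$-module $V$ with $V/JV=A_R$. Form the operad
$$Hom_{R'}(V^{\otimes n}\otimes B'^{\otimes \frac{n(n-1)}2},V),$$
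with tensor products over $R'$. The kernel of its reduction modulo $J$ is $C^n\otimes J$, where $C=C((A,B,\varepsilon);A)$.

Choose an element $m$ of arity two that lifts the multiplication $\mu$ of $A_R$. Then $m\circ m=m\circ_1m-m\circ_2m$ lies in $C^3\otimes J$. The identity $(m\circ m)\circ m=m\circ(m\circ m)$ holds in any operad, and it says that $m\circ m$ is a cocycle. Adding $c\in C^2\otimes J$ to $m$ changes this cocycle by $\pm\delta c$. So its class vanishes exactly when $m$ can be chosen with $m\circ m=0$.

In that case $m(-\otimes-\otimes1)$ is an associative product. It has a unit, since left and right multiplication by a lift of $1$ are bijective. By \cite[Proposition 2.1]{s}, whose proof works over $R'$, the solutions of $m\circ m=0$ are exactly the lifts of the algebra structure. They form a torsor under $Z^2\otimes J$. An isomorphism $id+\varphi$ with $\varphi\in C^1\otimes J$ changes $m$ by $\pm\delta\varphi$, and the last statement follows.
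\end{proof}

Staic's theorem is the case $R'=k[t]/t^{d+2}$, $J=(t^{d+1})$, $B'=B\otimes R'$.

\section{Obstructions for Polynomial Algebras}\label{sec3}

\subsection{Motivation}
Define the \emph{height} of a class $c\in H^2((A,B,\varepsilon);A)$ as the supremum of those $N$ for which $c$ extends to a deformation modulo $t^N$. Height $d+1$ means that the first $d-1$ obstructions can be made to vanish, but the $d$-th one is then nonzero for all choices.

From now on $k$ has characteristic zero, $A=k[x_1,\dots,x_n]$, $B=k[T]$ and $\varepsilon(T)=f$. For $B=k$ the only finite height would be $2$. We want to know which finite heights occur for $B=k[T]$.

\subsection{Poisson Pairs}
A deformation of our triple is a deformation of $A$ together with a central element that lifts $f$. Its classical counterpart is a \emph{pair modulo $t^N$}. By this we mean a bivector $tS$ and a function $F\equiv f \pmod t$, with coefficients in $A[t]/t^N$, such that
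\begin{equation}\label{pair}
[S,S]\equiv0\pmod{t^{N-2}},\qquad [S,F]\equiv0\pmod{t^{N-1}}.
\end{equation}
Two pairs are equivalent if they differ by an automorphism of $A[t]/t^N$ which is the identity modulo $t$. We write $\{-,-\}$ for the bracket of $S$. The following description is essentially that of \cite{hl}.

\begin{proposition}\label{pairs}
Equivalence classes of deformations modulo $t^N$ correspond bijectively to equivalence classes of pairs modulo $t^N$, compatibly with reduction. A pair over $k[[t]]$ gives a formal deformation.
\end{proposition}

\begin{proof}
Apply the formality theorem with coefficients in the maximal ideal of $k[t,\theta]/(t^N,\theta^2)$, where $\theta$ has degree $2$. A Maurer--Cartan element has the form $\gamma+\theta F$, where $F$ is a function and $\gamma\equiv0\pmod t$.

On the Hochschild side, the equation says that $\gamma$ deforms the product and that $F$ is central. On the polyvector side it is (\ref{pair}), with $\gamma=tS$. The gauge groups give the stated equivalences. The bijection preserves $F$ modulo $t$, and the formulas for it also make sense over $k[[t]]$.
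\end{proof}

So a class in $H^2$ is represented by a pair $(tS_0,f+tp)$ with $[S_0,f]=0$. Equivalences modulo $t^2$ lift to all orders. Hence the class extends modulo $t^N$ if and only if this particular pair does.

In four variables $x,y,z,w$, a function $F$ and a $1$-form $\alpha$ define a bivector $S(F,\alpha)$ by
$$\{a,b\}\,dx\wedge dy\wedge dz\wedge dw=da\wedge db\wedge dF\wedge\alpha.$$
It satisfies $[S,F]=0$. Up to sign, its Jacobiator on $(a,b,c)$ is the product of the coefficients of $dF\wedge\alpha\wedge d\alpha$ and $dF\wedge da\wedge db\wedge dc$. This is the usual three-dimensional formula, applied on the fibers of $F$. In particular, if $\partial_xF$ is not a zero divisor, then $S(F,\alpha)$ is Poisson if and only if
\begin{equation}\label{integr}
dF\wedge\alpha\wedge d\alpha=0.
\end{equation}
Equation (\ref{integr}) holds whenever $\alpha$ is a multiple of a rational form that is closed modulo $dF$.

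\subsection{The Possible Heights}
In the next statement, $u_1,u_2,\dots$ denote the variables other than $x,y,z$ in ii), and those other than $x,y,z,w$ in iii).

\begin{theorem}\label{poly}
i) Suppose that $n\leq2$, or that $n=3$ and the partial derivatives of $f$ have no common factor. Then every class of height at least $3$ comes from a formal deformation.

ii) Let $n\geq3$, $d\geq2$ and $f=x^2y^2+x^d+\sum u_i^2$. Then there is a class of height exactly $d+1$.

iii) Let $n\geq4$ and $f=xy+z^2+zw^2+\sum u_i^2$, whose only critical point is the origin. Then there is a class of height exactly $3$.
\end{theorem}

\begin{proof}
i) If $S_0=0$, take the pair $(0,f+tp)$. If $n=2$ and $S_0\neq0$, then $f$ is constant. An extension modulo $t^3$ then forces $[S_0,p]=0$, so $(tS_0,f+tp)$ is already a pair over $k[[t]]$.

For $n=3$ we argue as in \cite{hl}. The bivector $S_0$ corresponds to a $1$-form $\omega$ with $\omega\wedge df=0$. The hypothesis gives $\omega=h\,df$ for a polynomial $h$. Take $F=f+tp$, and let $S$ be the Poisson bivector that corresponds to $h\,dF$.

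\medskip
ii) \emph{Construction.} Put $\Phi=(xy-t)^2+x^d$ and work modulo $t^d$. By Hensel's lemma, $\Phi_x$ has a root $x=r\in t\,k(y)[t]$. From $2y(ry-t)=-dr^{d-1}$ we get $\Phi(r,y)\equiv0$. Differentiating in $y$ gives $\Phi_y(r,y)\equiv0$. So $x-r$ divides both $\Phi_x$ and $\Phi_y$.

Choose $0\neq h\in k[y]$ to clear denominators, and put
$$S=h\,\frac{\Phi_x\partial_y-\Phi_y\partial_x}{x-r}\wedge\partial_z,\qquad F=\Phi+\sum u_i^2.$$
Then $[S,S]=0$ and $[S,F]\equiv0\pmod{t^d}$, so this is a pair modulo $t^{d+1}$. It has $p=-2xy$, and $\{y,z\}$ is nonzero at $x=t=0$.

\emph{Obstruction.} Suppose that its class extends to a pair $(tS,F)$ modulo $t^{d+2}$. Write $F=f-2txy+t^2E$, where $E$ is a polynomial in $t$ and all the variables. Work over $k(y,z)[t]/t^{d+1}$. The equations $F_x=F_{u_i}=0$ have a unique solution with $x\equiv u_i\equiv0\pmod t$. Let $v$ be the value of $F$ at this point. There we have
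$$0=\{y,F\}=\{y,z\}v_z,\qquad 0=\{z,F\}=-\{y,z\}v_y,$$
and $\{y,z\}$ is a unit. Hence $v\in k[t]/t^{d+1}$.

If $d=2$, the coefficient of $t^2$ in $v$ is $E|_{x=u=t=0}-y^2/(1+y^2)$, which is not constant.

If $d\geq3$, substitute $t=y\tau$ and $u_i=yu_i'$. Then $F=y^2\Psi+x^d$, where
$$\Psi=x^2-2\tau x+\sum u_i'^2+\tau^2E$$
has coefficients in $k[y,z]$. By Hensel's lemma, the critical point of $\Psi$ in the variables $(x,u')$ and its critical value $v_0$ have coefficients in $k[y,z]$. At this point $x=\tau+O(\tau^2)$, and the gradient of $F$ in $(x,u')$ is $O(\tau^{d-1})$. Since $2d-2\geq d+1$, we obtain
$$v\equiv y^2v_0+\tau^d\pmod{\tau^{d+1}}.$$
So the coefficient of $\tau^d$ in $v$ is $1$ modulo $y^2$. But $v\in k[y\tau]$ makes this coefficient a multiple of $y^d$, a contradiction.

\medskip
iii) \emph{Construction.} Put $s=xy$, $g=z(z+w^2)$, $G=g+tw$ and $\zeta_0=(z+w^2)dz$. The form
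$$\alpha_0=gx\,dy-dg+s\zeta_0=sg\Big(\frac{dy}y-\frac{dg}{gs}+\frac{dz}z\Big)$$
satisfies (\ref{integr}) for the function $s+g$. Hence $S=S(s+G,\alpha_0)$ and $F=f+tw$ give a pair modulo $t^3$.

\emph{Obstruction.} If its class extends modulo $t^4$, there is $S=S_0+tS_1$ with $[S,S]\equiv[S,F]\equiv0\pmod{t^2}$. These equations remain true if we set $u_i=0$ and drop the terms of $S_1$ that contain some $\partial_{u_i}$. So we may assume that $n=4$. We work modulo $t^2$, with $F=s+G$.

The Koszul complex of $df$ is exact below the top degree. Therefore $S=S(F,\alpha)$ for some $\alpha=\alpha_0+t\beta$ satisfying (\ref{integr}). This equation is affine in $\beta$. It is also homogeneous for the grading in which $x$ and $y$ have degrees $1$ and $-1$, and $z,w,t$ have degree $0$. So we may take $\beta$ of degree $0$. After subtracting a multiple of $df$ from $\beta$, we have
$$\alpha=c\,x\,dy+\eta.$$
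Here $\eta$ is a combination of $dz$ and $dw$, and both $c$ and the coefficients of $\eta$ lie in $k[s,z,w,t]=k[F,z,w,t]$.

Let $d'$ be the differential in $z,w$ at constant $F$, so that $d's=-dG$. Then (\ref{integr}) reads
$$cs\,d'\eta=d'(cs)\wedge\eta.$$
Modulo $s$ this gives $dG\wedge\eta=0$. Since $g_z$ and $g_w$ are coprime, $\eta\equiv-e\,dG \pmod s$ for some $e\equiv1\pmod t$. Dividing $\alpha$ by $e$, we may assume that
$$\eta=-dG+s\zeta,\qquad \zeta\equiv\zeta_0\pmod t,\qquad c=G+t(c_1+sc_2),$$
with $c_1\in k[z,w]$. The equation becomes
\begin{equation}\label{lin}
s(c\,d'\zeta-d'c\wedge\zeta)=t\,dg\wedge(dc_1+s\,d'c_2).
\end{equation}

Setting $s=0$ gives $dg\wedge dc_1=0$. Thus $c_1$ is constant on each of the two components of $g=0$. These components meet, so $c_1\in\lambda+(g)$ for some $\lambda\in k$.

Now divide (\ref{lin}) by $s$, take the coefficient of $t$, and set $F=0$. Then reduce modulo the ideal $(g_z,g_w)=(2z+w^2,zw)$, which contains $g$. We obtain
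$$0\equiv(w+\lambda)\,d\zeta_0-dw\wedge\zeta_0=(w^2-z+2\lambda w)\,dw\wedge dz.$$
In $k[z,w]/(g_z,g_w)\cong k[w]/w^3$ this coefficient is $\frac32w^2+2\lambda w\neq0$, a contradiction.
\end{proof}

\begin{remark}
In the terminology of \cite{hl}, the class in iii) is a quasiclassical datum that cannot be quantized. Obstructions of prescribed order for a different problem, the lifting of connections for a fixed star product, appear in \cite{cn}.
\end{remark}

\section{Unbounded Heights for an Isolated Singularity}\label{sec4}

In this section $n=4$. We keep the notation
$$s=xy,\qquad g=z(z+w^2),\qquad f=s+g,\qquad G=g+tw.$$
The curve $g=0$ has two branches, while $G$ is irreducible. We shall construct a Poisson structure whose invariant $\rho$ takes different values on the two branches. This is possible to any given order in $t$, but not to all orders.

\subsection{The Construction}\label{constr}
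Fix $N\geq2$. Write $G=(z-r)(z-r')$, with $r\in t\,k[w,w^{-1}][[t]]$ and $r'=-w^2-r$. Choose $m\geq3$ so large that $w^mr$ is a polynomial modulo $t^N$. Put
\begin{align*}
U&=(z-r)(z-r'+w^m)=G+w^m(z-r),\\
V&=(z-r')(z-r+w^m)=G+w^m(z-r'),\\
H&=G+w^m(2z+w^2)+w^{2m}.
\end{align*}
These are polynomials modulo $t^N$, and $UV=GH$. Let
\begin{equation}\label{alpha}
\begin{aligned}
\alpha&=H(Gx\,dy-dG)+s(V\,dU+2U\,dV)\\
&=sGH\Big(\frac{dy}y-\frac{dG}{Gs}+\frac{dU}U+2\frac{dV}V\Big).
\end{aligned}
\end{equation}
For $F=s+G$, the form in the last parentheses is closed modulo $dF$. So $S(F,\alpha)$ and $F$ give a pair modulo $t^{N+1}$. Let $c_N\in H^2((A,B,\varepsilon);A)$ be its class. Then $c_N$ has height greater than $N$.

Let $S_0$, $\alpha_0$ and $h$ be the reductions of $S(F,\alpha)$, $\alpha$ and $H$ modulo $t$. Thus $h=(z+w^m)(z+w^2+w^m)$. Modulo $(x,y)^2$ we have
$$df\wedge\alpha_0\equiv h\,dg\wedge\big(y\,dx+(1+g)x\,dy\big).$$
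So $S_0$ vanishes on the plane $x=y=0$. Its bracket satisfies
\begin{equation}\label{linear}
\{w,x\}\equiv hg_z(1+g)x,\qquad\{w,y\}\equiv-hg_zy\pmod{(x,y)^2},
\end{equation}
and the same formulas hold with $z$ and $-g_w$ in place of $w$ and $g_z$.

\subsection{Persistence of the Singular Plane}
We need a normal form for the points of this plane where $h=0$. It rests on the known computation of the cohomology of diagonal quadratic Poisson structures \cite{mo}, which we include. Write $e_i=X_i\partial_{X_i}$ and
$$\pi_\nu=\nu_1e_2\wedge e_3+\nu_2e_3\wedge e_1+\nu_3e_1\wedge e_2.$$

\begin{lemma}\label{diag}
Let $L$ be a field of characteristic zero. Suppose that $\nu_1,\nu_2,\nu_3\in L$ are nonzero and distinct, and that $\nu$ is not proportional to an integer vector. Let $\pi$ be a Poisson bivector on $L[[X_1,X_2,X_3,t]]$ over $L[[t]]$ whose reduction modulo $t$ is $\pi_\nu$ plus terms of order at least three. Then an $L[[t]]$-automorphism carries $\pi$ to $\pi_{\nu(t)}$, where $\nu(t)\in L[[t]]^3$ and $\nu(0)=\nu$.
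\end{lemma}

\begin{proof}
The differential $[\pi_\nu,-]$ preserves the multidegree $a\in\mathbb Z^3$. Let all $a_i\geq-1$, and put $I=\{i\mid a_i=-1\}$. The polyvectors of multidegree $a$ are spanned by the $X^ae_J$ with $J\supset I$. On them the differential is exterior multiplication by $\pm\sum_i(a\times\nu)_ie_i$. This complex is exact unless the cross product $a\times\nu$ is supported in $I$.

Let $a\neq0$, so that $a\times\nu\neq0$. If $|I|\leq1$, then $a\times\nu$ is not supported in $I$, because it is orthogonal to $\nu$. If $I=\{i,j\}$, its remaining component is $\pm(\nu_i-\nu_j)\neq0$. If $|I|=3$, there are no bivectors. So every bivector cocycle is diagonal modulo coboundaries.

Give $X_i$ weight $1$ and $t$ weight $3$. Then $\pi-\pi_\nu$ has only terms of positive weight. Suppose that the terms of weight less than $j$ are diagonal. Diagonal bivectors commute, so the term of weight $j$ is a cocycle. The exponential of a vector field of weight $j$ makes it diagonal. The composition of these automorphisms converges.
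\end{proof}

Let $K\supset k$ be a field. Suppose that $S$ is a bivector in $x,y,z,w$ and $F$ is a function, both with coefficients in $K[[x,y,z,w,t]]$, such that
\begin{equation}\label{formal}
[S,S]=[S,F]=0,\qquad S\equiv S_0\pmod t,\qquad F\equiv f+tw\pmod{t^2}.
\end{equation}
We shall derive a contradiction. Put $O=K[[z,w]]$.

In any ring where $F_z$ is a unit, let $D_x,D_y,D_w$ be the partial derivatives with respect to the coordinates $x,y,w,F$. Since $[S,F]=0$, we have
\begin{equation}\label{split}
S=D_w\wedge\xi+\{x,y\}D_x\wedge D_y,\qquad\xi=\{w,x\}D_x+\{w,y\}D_y.
\end{equation}

\begin{lemma}\label{plane}
There are $a,b\in tO[[t]]$ such that $S$ vanishes on $x=a$, $y=b$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a prime of height one in $O$, and let $\widehat O$ be the completion of $O_{\mathfrak p}$. We first find $a,b\in t\widehat O[[t]]$, working in $\widehat O[[x,y,t]]$.

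Suppose that $h\notin\mathfrak p$. One of $g_z,g_w$ is a unit, say $g_z$; otherwise use $z$ in place of $w$. By (\ref{linear}), the ideal $I=(\{w,x\},\{w,y\})$ has the form $(x-a,y-b)$. The Jacobi identity for $w,x,y$ gives
$$\{x,y\}\big(D_x\{w,x\}+D_y\{w,y\}\big)\in I.$$
The quotient by $I$ is the domain $\widehat O[[t]]$, and there the second factor is $hg_zg\neq0$ modulo $t$. So $\{x,y\}\in I$. By (\ref{split}), $S$ vanishes modulo $I$.

Suppose now that $\mathfrak p=(\ell)$, where $\ell$ is one of the two factors of $h$. The residue field is $K((w))$, and $F$ maps to a nonzero element of $wK[[w]]$. So the residue field is a finite separable extension of $K((F))$. By Hensel's lemma there is a coefficient field $L$ finite over $K((F))$. Then $\widehat O[[x,y,t]]=L[[x,y,\ell,t]]$, and the bracket is $L[[t]]$-bilinear.

At constant $f$ we have $-dg/(gs)=ds/(s(f-s))$. So (\ref{alpha}) shows that, at constant $f$, the form $\alpha_0$ is a unit times
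$$xy\ell\Big(\frac1f\frac{dx}x+\Big(1+\frac1f\Big)\frac{dy}y+j\frac{d\ell}\ell+\text{a regular form}\Big),\qquad j\in\{1,2\}.$$
Hence Lemma \ref{diag} applies, with $\nu$ proportional to $(1,1+f,jf)$. In the new coordinates, the ideal generated by all brackets is $(X_1X_2,X_1X_3,X_2X_3)$. Modulo $t$ it lies in the prime ideal $(x,y)$. Therefore $(x,y)$ is generated modulo $t$ by two of the $X_i$. The ideal generated by these two has the form $(x-a,y-b)$, and $S$ vanishes modulo it.

It remains to compare the different primes. Suppose that the coefficients of $t,\dots,t^{i-1}$ in $a$ and $b$ lie in $O$ and do not depend on $\mathfrak p$. Take the coefficient of $t^i$ in the equations $\{w,x\}=\{w,y\}=0$ on $x=a$, $y=b$. By (\ref{linear}), it expresses $a_i$ and $b_i$ as elements of the fraction field of $O$ that do not depend on $\mathfrak p$. These elements lie in every $O_{\mathfrak p}$. Since $O$ is normal, they lie in $O$.
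\end{proof}

\subsection{The Two Branches}
After translating $x$ and $y$, we may assume that $S$ vanishes on $x=y=0$. This does not change $S_0$. Since $ab\equiv0\pmod{t^2}$, the restriction $\Gamma$ of $F$ to $x=y=0$ satisfies
$$\Gamma\equiv g+tw\pmod{t^2}.$$
Let $\Lambda=K[[z,w,t]]$. Let $\Lambda'$ be its semilocalization at the primes $\mathfrak p_1=(z,t)$ and $\mathfrak p_2=(z+w^2,t)$. Both $h$ and $\Gamma_z$ are units in $\Lambda'$.

\emph{Step 1: transport of $\xi$.} This step is a form of Kupka's argument \cite{ku}. In $\Lambda'[[x,y]]$ the coefficients of $\xi$ generate the ideal $(x,y)$, which contains $\{x,y\}$. So (\ref{split}) can be written as
$$S=(D_w+\eta)\wedge\xi,$$
where $\eta$ is a combination of $D_x$ and $D_y$. The Jacobi identity gives $\xi\wedge[D_w+\eta,\xi]=0$. The coefficients of $\xi$ form a regular sequence, so $[D_w+\eta,\xi]=\lambda\xi$ for some function $\lambda$.

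By Taylor's formula, restriction to $x=y=0$ identifies the common kernel of $D_x$ and $D_y$ with $\Lambda'$. Expand all functions in $x,y$ with coefficients in this kernel. Then $\xi$ becomes a formal plane vector field over $\Lambda'$, and $D_w$ acts on its coefficients by the derivation
$$\partial=\partial_w-(\Gamma_w/\Gamma_z)\partial_z.$$
We obtain
\begin{equation}\label{transport}
\partial\xi=\lambda\xi-[\eta,\xi].
\end{equation}
The linear part of $\xi$ is invertible, so (\ref{transport}) forces $\eta$ to vanish at $x=y=0$. Let $\tau\in\Lambda$ be the trace of this linear part. Taking traces in (\ref{transport}) gives $\partial\tau\in\tau\Lambda'$. By (\ref{linear}) we have $\tau\equiv hg_zg\pmod t$.

\emph{Step 2: the trace vanishes on an irreducible curve.} The elements $\tau,t$ generate the maximal ideal of $\Lambda_{\mathfrak p_1}$. So the completion of $\Lambda_{\mathfrak p_1}/(\tau)$ is $K((w))[[t]]$, and $\partial$ acts on it as $\partial_w$. Since $\partial\Gamma=0$, the image of $\Gamma$ is a series $v\in tK[[t]]$. Thus $\tau$ divides $\Gamma-v$ in $\Lambda_{\mathfrak p_1}$.

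The element $\Gamma-v$ is prime in the factorial ring $\Lambda$. Indeed, either it has order one, or its initial form is an irreducible quadric $z^2+tw+ct^2$. It follows that $\tau$ and $\Gamma-v$ are associates in $\Lambda_{\mathfrak p_1}$, and hence that $\tau\in(\Gamma-v)\Lambda$.

Put $E=\Lambda'/(\Gamma-v)$. This is a domain with two maximal ideals $\mathfrak p_1$ and $\mathfrak p_2$, and it embeds in its completion $K((w))[[t]]$ at $\mathfrak p_1$. The derivation $\partial$ acts on $E$, and $\xi$ is traceless over $E$.

\emph{Step 3: the invariant.} Modulo $\mathfrak p_i$, the orbits of $\xi$ are defined by $\alpha_0$ with $t=f=0$ and $w$ constant. There $g=-s$, so $z$ is a power series in $s$.

At $\mathfrak p_1$ the function $U$ is a unit times $s$, and $V$ is a unit. At $\mathfrak p_2$ their roles are exchanged. By (\ref{alpha}), the equation of the orbits at $\mathfrak p_i$ is therefore
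$$\Big(-\frac1{s^2}+\frac is+\text{a power series in }s\Big)ds+\frac{dy}y=0,\qquad i=1,2.$$
This has the form (\ref{saddle}) with $\kappa=i$. So $\xi$ is generic at both maximal ideals, and $\rho(\xi)$ is an element of $E$. Its residue is $2$ at $\mathfrak p_1$ and $6$ at $\mathfrak p_2$.

On the other hand, the right side of (\ref{transport}) is an infinitesimal change of coordinates together with a multiplication by a unit. The invariance of $\rho$ gives $\partial\rho(\xi)=0$. Using the embedding $E\subset K((w))[[t]]$, we conclude that $\rho(\xi)\in K[[t]]$. Its two residues are then equal, which is a contradiction.

So (\ref{formal}) has no solution over any field $K\supset k$. This leads to the following result.

\begin{theorem}\label{unbounded}
Let $k$ have characteristic zero, let $A=k[x,y,z,w]$ and $B=k[T]$, and let $\varepsilon(T)=xy+z^2+zw^2$. For every $N$ there is a class in $H^2((A,B,\varepsilon);A)$ whose height is finite and greater than $N$. In particular, no finite number of obstructions decides whether a first-order deformation of this triple comes from a formal one.
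\end{theorem}

\begin{proof}
The class $c_N$ of Subsection \ref{constr} has height greater than $N$. Suppose that its height is infinite.

Regard (\ref{formal}) as a system of polynomial equations over $k$ in the Taylor coefficients of $S$ and $F$. Each equation involves finitely many unknowns. By Proposition \ref{pairs}, every finite subsystem has a solution in $k$. So the equations generate a proper ideal, and the residue field $K$ of a maximal ideal containing it carries a solution of the whole system. We have shown that no such solution exists.
\end{proof}

\begin{remark}
Theorem \ref{unbounded} is proved only for $n=4$, which by Theorem \ref{poly} i) is the smallest possible dimension for an isolated singularity. For isolated singularities in more than four variables we have shown only that the first obstruction does not suffice.
\end{remark}

\end{document}
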